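\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\ep{\epsilon}
\def\cL{\mathcal L}\def\cG{\mathcal G}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cE{\mathcal E}\def\cC{\mathcal C}
\def\fm{\mathfrak m}\def\fp{\mathfrak p}\def\tr{\operatorname{tr}}
\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title[Averaging without moment conditions]{Averaging without moment conditions:
jump limits of slow-fast stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
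We study fully coupled slow-fast SDEs whose fast equation has multiplicative noise of linear growth and whose slow drift grows like a power of the fast variable. The frozen invariant measures have heavy tails, so the averaged drift may exist only on part of the state space. We find the limit of the slow component with no condition on the tail index. It follows the averaged equation where the relevant moment is finite, and it crosses the remaining region by instantaneous random jumps. The proof uses a random time change and a uniqueness theorem for a singular martingale problem. When the slow equation has noise, uniqueness is proved under a transversality condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $W^1,W^2$ be independent Brownian motions. We study the system
\begin{equation}\label{sys}
\begin{cases}
dX^\ep_t=b(X^\ep_t,Y^\ep_t)\,dt+\sigma(X^\ep_t)\,dW^1_t,& X^\ep_0=x\in\R^n,\\
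dY^\ep_t=\ep^{-1}f(X^\ep_t,Y^\ep_t)\,dt+\ep^{-1/2}g(X^\ep_t,Y^\ep_t)\,dW^2_t,& Y^\ep_0=y\in\R^m,
\end{cases}
\end{equation}
as $\ep\to0$. Suppose that the frozen equation
\begin{equation}\label{frozen}
dY_s=f(x,Y_s)\,ds+g(x,Y_s)\,dW_s
\end{equation}
has a unique invariant probability measure $\mu^x$. The averaging principle says that $X^\ep$ converges to the solution of
\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t)\,dt+\sigma(\bar X_t)\,dW^1_t,\qquad \bar b(x)=\int b(x,y)\,\mu^x(dy).
\end{equation}
Our aim is to find the limit of $X^\ep$ when this integral may diverge.

Divergence occurs in simple polynomial models. If $f$ and $g$ grow linearly in $y$, then $\mu^x$ typically has moments only below a finite order $\alpha(x)$, as in the work of Kesten and Goldie \cite{Ke,Go}. If $b$ has degree $\theta$ in $y$, the slow motion can carry itself into the set $\{\alpha\le\theta\}$. For instance, take
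\begin{equation}\label{ex}
dX^\ep=(Y^\ep)^4dt,\qquad dY^\ep=-\ep^{-1}\big(1+\tfrac12(X^\ep)^2\big)Y^\ep dt+\ep^{-1/2}(Y^\ep dW+dW').
\end{equation}
The fast equation is strictly monotone, uniformly in $x$. Yet $\bar b(x)=3/(x^4-1)$ for $|x|>1$, and $\bar b=\infty$ on $[-1,1]$. We show that the limit started from $x<-1$ follows \eqref{avg} up to $-1$ and then jumps to a \emph{random} point of $[1,\infty)$. It lands exactly at $1$ with probability $e^{-1/2}$.

Averaging for SDEs goes back to Khasminskii \cite{Kh}. Liu, R\"ockner, Sun and Xie \cite{LRSX} proved strong convergence for locally Lipschitz coefficients of polynomial growth. Their coercivity conditions give $\mu^x$ moments of at least twice the degree of $b$ in $y$. Rates and normal deviations were obtained later, see e.g.\ \cite{RX,CLR}, under assumptions that again make $\bar b$ finite everywhere.

Jump limits are known when the fast process does not depend on the slow one. Thompson, Kuske and Monahan \cite{TKM} derived a stable approximation, formally and numerically, for a scalar linear fast equation with multiplicative noise. Stable limits for additive functionals of diffusions are proved in \cite{Be,FT}, and deterministic skew products are treated in \cite{CKM}. Zhang \cite{Zh} recently obtained a jump process from a diffusion in a regenerative environment with non-integrable activity, using an extended time parametrization. In these works the tail index is a constant. In \eqref{sys} it depends on $X^\ep$, so no deterministic normalization fits all of the state space. Moreover, a large excursion of $Y^\ep$ changes its own coefficients by order one while it lasts.

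We run the system in the clock $\int(1+|Y^\ep_t|^2)^{\theta/2}dt$ and keep $Z=\ep^{1/\theta}Y^\ep$ as an extra slow variable. Such time changes, and the occupation measures used to identify the limit, are due to Kurtz \cite{Ku1,Ku2}. The main difficulty is uniqueness. The limit is singular at $Z=0$ and returns there infinitely often, while the type of the singularity is driven by $Z$ through a component without noise. For autonomous self-similar processes, the behaviour at the origin is studied in \cite{Ri,GMW}. Here we construct approximate solutions of the Kolmogorov equation with error $\delta^{c}$ and Lipschitz constant $\delta^{-Ct}$, which is enough for small $t$. The construction uses coupling by change of measure (cf.\ \cite{Wa}) and a mollification in the spirit of Krylov \cite{Kr}.

Section 2 contains the assumptions and results. The limit theorem is proved in Section 3, and examples are given in Section 4. The Appendix proves that the limit problem is well posed. The letters $c,C$ denote positive constants whose values may vary. Schauder estimates, the Harnack inequality and the Hopf lemma are used as in \cite{GT}.

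\section{Main results}

Write $\la y\ra=(1+|y|^2)^{1/2}$, $S=\{|y|=1\}$, $\omega=y/|y|$ and $\mu(u)=\int u\,d\mu$.

\smallskip\noindent$(\mathbf H_1)$ The coefficients are smooth, and they and all their derivatives are bounded on $\R^n\times\{|y|\le1\}$. There are $\theta>0$, $0<\eta<\theta\wedge1$ and maps $B,F,G$, positively homogeneous in $y$ of degrees $\theta,1,1$, smooth for $y\ne0$ and bounded with all derivatives on $\R^n\times S$, such that for $|y|\ge1$ and all $i,j$,
\[
|\nabla_x^i\nabla_y^j(b-B)|\le C_{ij}|y|^{\theta-\eta-j},\qquad
|\nabla_x^i\nabla_y^j(f-F)|+|\nabla_x^i\nabla_y^j(g-G)|\le C_{ij}|y|^{1-\eta-j}.
\]
If $m=1$, we also assume that $B$ and $GG^*$ are even and $F$ is odd in $y$. We then identify opposite directions, so that $S$ is a point.

\smallskip\noindent$(\mathbf H_2)$ $gg^*(x,y)\ge c\la y\ra^2I$.

\smallskip
Let $L_x=f\cdot\nabla_y+\frac12\tr(gg^*\nabla_y^2)$, and let $\cL_x$ be the same operator with $F,G$ in place of $f,g$. The formula $\cL_x(|y|^p\psi(\omega))=|y|^p\cL_{x,p}\psi(\omega)$ defines an elliptic operator $\cL_{x,p}$ on $S$. Its principal eigenvalue $\Lambda(x,p)$ is the moment Lyapunov exponent \cite{Ar}. It is simple, with a positive eigenfunction $e_{x,p}$ and a positive adjoint eigenfunction $\pi_{x,p}$. We regard the latter as a probability measure and normalize $\pi_{x,p}(e_{x,p})=1$. These objects are smooth in $(x,p)$.

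\smallskip\noindent$(\mathbf H_3)$ For each $x$ there is $p>0$ with $\Lambda(x,p)<0$.

\smallskip
By Lemma \ref{Lfrozen}, $\mu^x$ exists and $\Lambda(x,\cdot)$ has exactly one positive zero $\alpha(x)$. Put $\lambda(x)=\Lambda(x,\theta)$, $e_x=e_{x,\theta}$, $\pi_x=\pi_{x,\theta}$, $\bar B(x)=\pi_x(B(x,\cdot))$, and
\begin{gather*}
\cO=\{\lambda<0\}=\{\alpha>\theta\},\qquad \Sigma=\{\lambda=0\},\qquad \cU=\{\lambda>0\}=\{\alpha<\theta\},\\
\Sigma_\pm=\{x\in\Sigma:\ \pm\bar B\cdot\nabla\lambda(x)>0\}.
\end{gather*}
The last assumption is used only for uniqueness.

\smallskip\noindent$(\mathbf T)$ Each point of $\Sigma$ lies in $\Sigma_+\cup\Sigma_-$ or has a neighbourhood on which $\sigma=0$.

\begin{remark}
(1) The growth conditions in $(\mathbf H_1)$ hold if $b$ is polynomial and $f,g$ are affine in $y$, with coefficients in $C_b^\infty(\R^n)$. Smooth time dependence is included by adding $t$ to the slow variables.

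(2) $(\mathbf H_3)$ says that the top Lyapunov exponent $\partial_p\Lambda(x,0)$ is negative. It allows $\alpha(x)$ to be arbitrarily small.

(3) $(\mathbf T)$ always holds if $\sigma=0$. We do not prove uniqueness at points of $\Sigma\setminus(\Sigma_+\cup\Sigma_-)$ near which $\sigma$ does not vanish.

(4) Our assumptions do not contain those of \cite{LRSX}, which allow degenerate noise, superlinear $f$ and random coefficients.
\end{remark}

Let $w(y)=\la y\ra^\theta$ and $A^\ep_t=\int_0^tw(Y^\ep_s)ds$. Let $r\mapsto T^\ep_r$ be the inverse of $A^\ep$, and put
\[
\xi^\ep_r=X^\ep_{T^\ep_r},\qquad Z^\ep_r=\ep^{1/\theta}Y^\ep_{T^\ep_r}.
\]
We call $r$ the clock. Define $(\kappa,\bar v)=(1,\bar b)/\mu^x(w)$ on $\cO$ and $(\kappa,\bar v)=(0,\bar B)$ on $\Sigma$. For $\varphi(t,x,z)\in C_c^\infty$ that does not depend on $z$ when $|z|$ is small, let
\begin{equation}\label{gen}
\cG\varphi=\begin{cases}
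|z|^{-\theta}\big(B(x,z)\cdot\nabla_x\varphi+\cL_x\varphi\big),& z\ne0,\\[2pt]
\kappa\,\partial_t\varphi+\bar v\cdot\nabla_x\varphi+\frac\kappa2\tr(\sigma\sigma^*\nabla^2_x\varphi),& z=0,\ x\in\cO\cup\Sigma,
\end{cases}
\end{equation}
where $\cL_x$ acts on $z$. A continuous process $(T,\xi,Z)$ \emph{solves the limit problem} if it spends zero Lebesgue time in $\{x\in\cU,\ z=0\}$ and $\varphi(T_r,\xi_r,Z_r)-\int_0^r\cG\varphi\,dr'$ is a martingale for all such $\varphi$. Note that the physical time $T$ stands still while $Z\neq0$.

\begin{theorem}\label{Twell}
Under $(\mathbf H_1)$--$(\mathbf H_3)$ and $(\mathbf T)$, the limit problem has a solution from every initial point, and its law is unique.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{Tmain}
Assume $(\mathbf H_1)$--$(\mathbf H_3)$. Let $y=y_\ep$ satisfy $\ep^{1/\theta}y_\ep\to z$; a fixed $y$ gives $z=0$.

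(i) The laws of $(T^\ep,\xi^\ep,Z^\ep)$ are tight for locally uniform convergence as $\ep\to0$, and every limit point solves the limit problem from $(0,x,z)$.

(ii) Under $(\mathbf T)$ they converge to its unique solution. Put $A_t=\inf\{r:T_r>t\}$. On a suitable probability space, almost surely,
\[
X^\ep_t\to\xi_{A_t}\quad\text{at every continuity point $t\in(0,T_\infty)$ of $A$.}
\]

(iii) Let $z=0$ and $x\in K$, where $K\subset\cO\cup\Sigma_-$ is compact. Up to its exit time $\tau_K$ from $K$, equation \eqref{avg} has a unique strong solution in $\cO\cup\Sigma$ spending zero time on $\Sigma$. For every $t_1>0$,
\[
\sup_{t\le t_1\wedge\tau_K}|X^\ep_t-\bar X_t|\to0\quad\text{in probability.}
\]

(iv) For a solution of the limit problem started from $z=0$ and $x\in\Sigma_+\cup\cU$, there is almost surely $r_1>0$ such that $T$ is constant on $[0,r_1]$ and $\xi_r\in\cU$ for $0<r\le r_1$.
\end{theorem}

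Thus a moment of order exactly $\theta$ suffices for averaging. The limit is reflected at $\Sigma_-$. At $\Sigma_+$ it moves a positive distance in zero physical time, and the first line of \eqref{gen} describes this motion.

\section{Proof of the main result}

We first prove tightness. We then study the frozen equation, in particular the blow-up of $\bar b$ at $\Sigma$, and the behaviour of the limit problem near $\Sigma$. Finally we identify the limit points. Assumptions $(\mathbf H_1)$--$(\mathbf H_3)$ are in force from now on.

\subsection{A priori estimates}
Since $f,g$ grow linearly, uniformly in $x$, system \eqref{sys} has a unique global solution. Say that $u(y)$ has \emph{order} $p$ if $\la y\ra^j|\nabla^ju|\le C\la y\ra^p$ for $j=0,1,2$. Put $y^\ep_r=Y^\ep_{T^\ep_r}$. The generator of $(T^\ep,\xi^\ep,y^\ep)$ is
\begin{equation}\label{genep}
w^{-1}\big(\partial_t+b\cdot\nabla_x+\tfrac12\tr(\sigma\sigma^*\nabla_x^2)+\ep^{-1}L_x\big).
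\end{equation}
So if $u$ has order $\theta$, then $L_xu/w$ is bounded and
\begin{equation}\label{energy}
d\big(\ep u(y^\ep_r)\big)=\frac{L_{\xi^\ep_r}u}{w}(y^\ep_r)\,dr+d\cM^\ep_r,\qquad d\la \cM^\ep\ra_r\le C\ep w(y^\ep_r)\,dr.
\end{equation}

\begin{lemma}\label{Ltight}
The family $(T^\ep,\xi^\ep,Z^\ep)$ is tight. For each $R$, all moments of $\sup_{r\le R}\ep w(y^\ep_r)$ are bounded as $\ep\to0$.
\end{lemma}
\begin{proof}
The moment bounds follow from \eqref{energy} with $u=w$ and the Burkholder--Davis--Gundy inequality. The pair $(T^\ep,\xi^\ep)$ has bounded drift and diffusion coefficients. By \eqref{energy} and Kolmogorov's criterion, $\ep y^\ep\la y^\ep\ra^{\theta-1}$ is tight. It differs from $Z^\ep|Z^\ep|^{\theta-1}$ by $o(1)$ while $Z^\ep$ is bounded, and $z\mapsto z|z|^{\theta-1}$ is a homeomorphism.
\end{proof}

\begin{lemma}\label{Lzero}
Let $dN=a\,dr+d\cM$, where $\cM$ is a continuous local martingale with $d\la\cM\ra\le C|N|dr$. Then $a=0$ a.e.\ on $\{N=0\}$. If also $N_0=0$ and $a\ge0$, then $N\ge0$.
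\end{lemma}
\begin{proof}
As $h\to0$, $h^{-1}\int_0^R1_{\{0<|N|<h\}}d\la N\ra\le C\int_0^R1_{\{0<|N|<h\}}dr\to0$. So both one-sided local times at $0$ vanish. Their difference is $2\int1_{\{N=0\}}a\,dr$ by \cite[VI.1.7]{RY}. In the last case, Tanaka's formula makes $N^-$ a nonnegative local supermartingale started at $0$.
\end{proof}

\subsection{The frozen equation}
Put $\hat B(x,y)=(|y|^\theta,0,B(x,y))\in\R^{n+2}$. This is the leading part of $\hat b=(w,1,b)$. For $x\in\Sigma$, and hence for nearby $x$, the operator $\psi\mapsto\cL_{x,\theta}\psi-\pi_x(\psi)e_x$ is invertible and preserves $\{\pi_x(\psi)=0\}$. So near $\Sigma$ there is a smooth $\chi_x(\omega)\in\R^{n+2}$ with
\begin{equation}\label{chi}
\cL_{x,\theta}\chi_x=e_x\,\pi_x(\hat B)-\hat B(x,\cdot)\quad\text{on }S.
\end{equation}

\begin{lemma}\label{Lfrozen}
(i) There is a smooth $\alpha(x)>0$ such that, for $p>0$, $\Lambda(x,p)$ has the sign of $p-\alpha(x)$.

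(ii) Equation \eqref{frozen} has a unique invariant probability measure $\mu^x$. If $k(x,\cdot)$ and $\nabla_xk(x,\cdot)$ have order $p\in(0,\alpha(x_0))$, uniformly near $x_0$, then $\mu^x(k(x,\cdot))$ is Lipschitz near $x_0$.

(iii) $\mu^x(w)<\infty$ if and only if $x\in\cO$.

(iv) Near each point of $\Sigma$ there are Lipschitz functions $k_*>0$ and $b_*$ such that
\begin{equation}\label{pole}
\mu^x(\hat b)=\frac{k_*(x)}{|\lambda(x)|}\,(1,0,\bar B(x))+b_*(x),\qquad x\in\cO.
\end{equation}
Hence $(\kappa,\bar v)$ is locally Lipschitz on $\cO\cup\Sigma$, and $\kappa+|\bar v-\bar B|\le C|\lambda|$ near each point of $\Sigma$.
\end{lemma}
\begin{proof}
(i) For $V=|y|^pe_{x,p}$, Euler's identity and $(\mathbf H_2)$ give $|G^*\nabla V|^2\ge cp^2V^2$. Also
\begin{equation}\label{power}
\cL_xV^a=aV^{a-1}\cL_xV+\tfrac12a(a-1)V^{a-2}|G^*\nabla V|^2 .
\end{equation}
For $a>1$ this yields $\Lambda(x,ap)\ge a\Lambda(x,p)+ca(a-1)p^2$. So $\Lambda(x,p)/p$ increases with slope at least $c$. Now use $(\mathbf H_3)$ and the implicit function theorem.

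(ii) Let $\phi(y)$ be a smooth cutoff, equal to $0$ near the origin and to $1$ for $|y|\ge1$. For $x$ near $x_0$, the function $V=1+\phi|y|^pe_{x_0,p}$ satisfies $L_xV\le C-cV$. Ellipticity gives a uniform minorization on balls. Harris' theorem \cite{HM} then gives a unique $\mu^x$, with $\mu^x(V)\le C$, and exponential convergence in the $V$-weighted norm, uniformly in $x$. The measure $\mu^x$ has full support. Cutting off at $|y|\sim R\to\infty$ shows that, for any $p'$,
\begin{equation}\label{stat}
\mu^x(L_xu)=0\quad\text{if $u$ has order $p'$ and $\mu^x(\la y\ra^{p'})<\infty$.}
\end{equation}
The equation $L_x\Phi=\mu^x(k(x,\cdot))-k(x,\cdot)$ has a solution with $|\Phi|\le CV$. It has order $p$, by Schauder estimates on balls of radius $\la y\ra/2$. By \eqref{stat},
\[
(\mu^{x'}-\mu^x)(k(x,\cdot))=\mu^{x'}\big((L_{x'}-L_x)\Phi\big)=O(|x-x'|).
\]

(iii) For $x\in\cO$ take $p=\theta$ in (ii). Suppose $\lambda(x)\ge0$. Let $V=\phi|y|^\theta e_x$ and $k_0=L_xV-\lambda V$; the function $k_0$ has order $\theta-\eta$. Choose $a<1$ with $a\theta>\theta-\eta$. As in \eqref{power},
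\[
L_x(V-V^a)\ge cV^a-C|y|^{\theta-\eta}>0\quad\text{for large }|y|.
\]
Let $j$ be smooth and convex, zero below a sufficiently high level, and of slope $1$ near infinity. Then $u=j(V-V^a)$ has order $\theta$, $L_xu\ge0$ and $\mu^x(L_xu)>0$. By \eqref{stat}, $\mu^x(w)=\infty$.

(iv) By \eqref{chi}, $k_1=L_x(\phi|y|^\theta\chi_x)-V\pi_x(\hat B)+\hat b$ has order $\theta-\eta$. By (ii), $k_*=\mu^x(k_0)$ and $b_*=\mu^x(k_1)$ are Lipschitz near the given point. For $x\in\cO$, \eqref{stat} gives $|\lambda|\mu^x(V)=k_*$ and $\mu^x(\hat b)=\mu^x(V)\pi_x(\hat B)+b_*$. This is \eqref{pole}. For $x\in\Sigma$, the function $u-V$ has order $a\theta<\alpha(x)$. Therefore $k_*(x)=\mu^x(L_xV)=\mu^x(L_xu)>0$.
\end{proof}

\subsection{The limit problem}\label{Slimit}
The substitution $z\mapsto z|z|^{\theta-1}$ turns \eqref{gen} into an operator of the same form with $\theta=1$. It preserves homogeneity, ellipticity, $\lambda$, $e_x$, $\pi_x$ and $\chi_x$, and it replaces $\alpha$ by $\alpha/\theta$. \emph{In this subsection and in the Appendix we therefore take $\theta=1$.} We write $\omega=Z/|Z|$.

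\begin{lemma}\label{Lito}
Let $u(x,z)$ be $C^2$ for $z\ne0$, with $|\nabla_xu|+\sum_{j\le2}|z|^j|\nabla_z^ju|\le C|z|^p$ near $z=0$, where $p>0$. Suppose that a solution of the limit problem satisfies $\E\int_0^R|Z|^{p-1}1_{\{0<|Z|<1\}}dr<\infty$, as it does if $p=1$. Then $u(\xi,Z)-\int1_{\{Z\ne0\}}\cG u\,dr$ is a local martingale on $[0,R]$, with bracket $\int1_{\{Z\ne0\}}|Z|^{-1}|G^*\nabla_zu|^2dr$.
\end{lemma}
\begin{proof}
Apply the martingale property to $\phi(z/h)u$. The errors in the drift and in the bracket are at most $C|Z|^{p-1}1_{\{0<|Z|\le h\}}$. Let $h\to0$.
\end{proof}

\begin{lemma}\label{Lsigma}
Consider a solution of the limit problem with $Z_0=0$.

(i) Each point of $\cO\cup\Sigma_-$ has a neighbourhood with the following property. If $\xi_0$ lies in it and $\lambda(\xi_0)\le0$, then until $\xi$ leaves it, $Z=0$, $T$ is strictly increasing, and $\xi\circ T^{-1}$ is a solution of \eqref{avg} in $\cO\cup\Sigma$ spending zero time on $\Sigma$. Such solutions of \eqref{avg} are pathwise unique there.

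(ii) If $\xi_0\in\Sigma_+\cup\cU$, then almost surely $\lambda(\xi_r)>0$ for all small $r>0$.
\end{lemma}
\begin{proof}
We stop all processes when $(\xi,Z)$ leaves a small neighbourhood of the point considered. By Lemma \ref{Lito}, $V=|Z|e_\xi(\omega)$ satisfies
\begin{equation}\label{EV}
\E V_r\le C\,\E\int_0^r(\lambda^+(\xi)+V)\,dr'.
\end{equation}
Near a point of $\cO$ this gives $V\equiv0$. Then (i) follows, because $\kappa>0$ and $\bar b$ is Lipschitz there.

Near $\Sigma$, let $\chi'$ be the last $n$ components of $\chi$. For a constant $a$ put
\[
D=\lambda(\xi)+|Z|\big(\chi'_\xi(\omega)\cdot\nabla\lambda(\xi)+ae_\xi(\omega)\big).
\]
By \eqref{chi}, the drift of $D$ on $\{Z\ne0\}$ is $e_\xi\,\bar B\cdot\nabla\lambda+O(|\lambda|+|Z|)$. By Lemma \ref{Lfrozen}(iv), on $\{Z=0\}$ it is $\bar B\cdot\nabla\lambda+O(|\lambda|)$. The martingale part of $D$ is $\cM^1+\cM^2$, where
\[
d\la\cM^1\ra\le CV\,dr,\qquad d\la\cM^2\ra\le C\kappa1_{\{Z=0\}}dr\le CD^-dr.
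\]

\emph{Near $\Sigma_-$.} Choose $a$ so that $D\ge\lambda(\xi)$. The drift of $D$ is at most $-c$, so It\^o's formula for $(D^+)^2$ gives $\E\int_0^rD^+\le C\,\E\int_0^rV$. By \eqref{EV} and Gronwall's inequality, $V\equiv0$. Since no time is spent in $\cU\times\{0\}$, we get $\lambda(\xi)\le0$. Lemma \ref{Lzero} for $N=\lambda(\xi)$ shows that $\xi$ spends zero clock time on $\Sigma$. Hence $T$ is strictly increasing and $\xi\circ T^{-1}$ solves \eqref{avg}.

For uniqueness, choose smooth coordinates $x=(x_1,x')$ with $x_1=-\lambda$ and $\bar B\cdot\nabla x'=0$. By \eqref{pole}, equation \eqref{avg} has Lipschitz coefficients in these coordinates, except for a term $k(x)/x_1$ in the drift of $x_1$, where $k\ge c$ is Lipschitz. If $x_1\ge\tilde x_1>0$ and $\varrho=(x_1-\tilde x_1)/x_1$, then
\[
(x_1-\tilde x_1)\Big(\frac{k(x)}{x_1}-\frac{k(\tilde x)}{\tilde x_1}\Big)\le C|x-\tilde x|\varrho-c\varrho^2\le C|x-\tilde x|^2.
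\]
Pathwise uniqueness follows from Gronwall's inequality.

\emph{Near $\Sigma_+$.} Choose $a$ so that $D\le\lambda(\xi)$. The drift of $D$ is at least some $c_0>0$. Since $\E|\xi_r-\xi_0|\le C\sqrt r$, \eqref{EV} gives $\E\la\cM^1\ra_r\le Cr^{5/2}$. Doob's inequality and the Borel--Cantelli lemma along $r=2^{-k}$ show that $\cM^1_r=o(r)$ almost surely. So $\tau=\inf\{r:|\cM^1_r|>c_0r/4\}$ is positive. On $[0,\tau]$, the process $N=D-\cM^1-c_0r/2$ satisfies $N\le D-c_0r/4$. It has nonnegative drift, and $d\la N\ra\le CN^-dr$. By Lemma \ref{Lzero}, $N\ge0$, so $\lambda(\xi_r)\ge c_0r/4$. The case $\xi_0\in\cU$ follows from continuity.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}
(i) Compactify $\R^m$ by adding $S$ at infinity. By Lemma \ref{Ltight}, along a subsequence $(T^\ep,\xi^\ep,Z^\ep)$ and the measures $\delta_{y^\ep_r}(dy)dr$ converge jointly in law, to $(T,\xi,Z)$ and $\Gamma_r(dy)dr$. Each $\Gamma_r$ is a probability measure on $\R^m\cup S$. When $Z_r\ne0$, it is the point mass at infinity in the direction of $Z_r$. We must identify it when $Z_r=0$. The statements below hold almost surely for a.e.\ $r$, simultaneously for countable dense sets of test functions. We write $x=\xi_r$.

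First take $u\in C_c^\infty$ in \eqref{energy}. Then $\ep u\to0$. So $\int\Gamma_r(L_xu/w)dr$ is a continuous martingale of finite variation, and $\Gamma_r(L_xu/w)=0$. Thus the finite measure $w^{-1}\Gamma_r|_{\R^m}$ annihilates $L_xC_c^\infty$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, it is invariant for \eqref{frozen}. Hence
\[
\Gamma_r=c_r\,w\mu^x+\Gamma^\infty_r,
\]
with $\Gamma^\infty_r$ carried by the sphere at infinity. By Lemma \ref{Lfrozen}(iii), $c_r=0$ unless $x\in\cO$.

Next take $u=\phi|y|^\theta\psi(\omega)$ with $\psi$ smooth and positive. Then $L_xu/w$ extends continuously to infinity, with boundary values $\cL_{x,\theta}\psi$. By the moment bounds we can pass to the limit in \eqref{energy}. So, in the filtration generated by $(T,\xi,Z,\Gamma)$, the process $N=|Z|^\theta\psi(Z/|Z|)$ has drift $\Gamma_r(L_xu/w)$ and satisfies $d\la N\ra\le CN\,dr$. By Lemma \ref{Lzero}, the drift vanishes on $\{Z_r=0\}$. The part $c_rw\mu^x$ contributes nothing to it, by \eqref{stat}. Therefore
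\[
\Gamma^\infty_r(\cL_{x,\theta}\psi)=0\quad\text{for all smooth $\psi$, when }Z_r=0.
\]
The choice $\psi=e_x$ shows that $\Gamma^\infty_r=0$ unless $x\in\Sigma$. For $x\in\Sigma$, $\Gamma^\infty_r$ is a multiple of $\pi_x$, since the principal eigenvalue is simple. But $\Gamma_r$ has mass one. So on $\{Z_r=0\}$ we have $\Gamma_r=\kappa w\mu^x$ if $x\in\cO$ and $\Gamma_r=\pi_x$ if $x\in\Sigma$, while $x\in\cU$ is impossible.

Finally, apply \eqref{genep} to $\varphi(t,x,\ep^{1/\theta}y)$. Since $\varphi$ does not depend on $z$ near $z=0$, the term containing $L_x$ converges uniformly to $|z|^{-\theta}\cL_x\varphi$. The other terms depend on $y$ through $1/w$ and $b/w$, which are continuous on the compactification. Their averages under $\Gamma_r$ give \eqref{gen}.

(ii) Combine (i), Theorem \ref{Twell} and Skorokhod's representation. The inverses $A^\ep$ converge at the continuity points of $A$, and $X^\ep_t=\xi^\ep_{A^\ep_t}$.

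(iii) Add $W^1$ to the slow variables. Let $K'\subset\cO\cup\Sigma_-$ be a compact neighbourhood of $K$ in $\cO\cup\Sigma$. By (i) and Lemma \ref{Lsigma}(i), every limit point, read in physical time, solves \eqref{avg} driven by the added coordinates until it leaves $K'$. On $K'$ the drift of $\lambda(\xi)$ is at most $-c+C\kappa$. So the clock time needed to leave $K'$ or to reach $T=t_1+1$ has finite mean. Pathwise uniqueness and the Yamada--Watanabe theorem now give the strong solution $\bar X$, as a functional of $W^1$. It follows that every joint limit law of $(X^\ep,\bar X)$, stopped at $t_1\wedge\tau_K$, lies on the diagonal.

(iv) This is Lemma \ref{Lsigma}(ii), since $T$ increases only when $\xi\in\cO$.\qed

\section{Examples}

\begin{example}
Consider \eqref{ex} with $x<-1$ and fixed $y$. Here $\theta=4$ and $|d\xi^\ep/dr|\le1$. On bounded clock intervals we may therefore truncate the coefficients in $x$, and Theorem \ref{Tmain} applies. We have $\alpha(x)=3+x^2$ and $\lambda(x)=2(1-x^2)$, so $\Sigma_+=\{-1\}$ and $\Sigma_-=\{1\}$. Formula \eqref{stat} for $y^2$ and $y^4$ gives $\bar b=3/(x^4-1)$ on $\cO$. The limit reaches $-1$ in finite time. After that, $\xi$ moves at unit speed. As a function of the position $u=\xi$, the process $Q=Z^4/4$ solves
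\[
dQ_u=\tfrac12(1-u^2)\,du+2\sqrt{Q_u}\,dW_u,\qquad Q_{-1}=0,
\]
until $X_*=\inf\{u\ge1:Q_u=0\}$. So in physical time the limit jumps from $-1$ to $X_*$, and then follows \eqref{avg} again.

It\^o's formula for $\exp(-aQ_u/(1+2a(1-u)))$ gives
\[
\E e^{-aQ_1}=\exp\Big(-\int_{-1}^1\frac{a(1-u^2)}{2+4a(1-u)}\,du\Big).
\]
Also $Q_{u\wedge X_*}^2$ is a supermartingale for $u\ge3$, so optional stopping applies to $Q$. Letting $a\to\infty$ above, and stopping $Q$ at $X_*$, we obtain
\[
\PP(X_*=1)=e^{-1/2},\qquad \E\int_{-1}^{X_*}(1-u^2)\,du=0.
\]
The limit is random, although the slow equation has no noise.
\end{example}

\begin{example}
Let $k\ne0$ and
\[
dX^\ep=k(Y^\ep)^2dt+dW^1,\qquad dY^\ep=-\frac{1+a(X^\ep)}{2\ep}\,Y^\ep dt+\ep^{-1/2}\la Y^\ep\ra\,dW^2.
\]
Here $a\in C_b^\infty$, $a>-2$, $a(x)$ has the sign of $x$, and $a(x)=x$ near $0$. Then $\alpha=2+a$, $\cO=(0,\infty)$ and $\bar b=k/a$. Near $0$, \eqref{avg} is the Bessel equation of dimension $1+2k$. If $0<k<1/2$, the limit can reach the point where $\bar b$ is infinite. It is reflected there, and averaging continues to hold. If $k<0$, then $0\in\Sigma_+$, and averaging breaks down at the first visit to $0$.
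\end{example}

\begin{example}
Let $m\ge2$ and $\sigma=0$. Let $b$ be quadratic in $y$, with coefficients in $C_b^\infty$ and leading part $B_i=y^*Q_i(x)y$. Let
\[
dY^\ep=\ep^{-1}M(X^\ep)Y^\ep dt+\ep^{-1/2}(dW\,Y^\ep+dW'),
\]
where $W$ is an $m\times m$ matrix of independent Brownian motions, $M\in C_b^\infty$ and $M+M^*<(2-m)I$. Then $\cL_x|y|^p<0$ for small $p>0$, so all assumptions hold. Testing $\cL_x$ on quadratic forms shows that $\lambda$ is the Perron eigenvalue of $P\mapsto MP+PM^*+(\tr P)I$. Moreover $\bar B_i=\tr(Q_iP)$, where $P$ is its eigenmatrix of trace one. Here the velocity of $\xi$ during a jump depends on the random direction of $Z$.
\end{example}

\section{Appendix}

Existence in Theorem \ref{Twell} follows from Theorem \ref{Tmain}(i), whose proof did not use uniqueness. We now prove uniqueness, with $\theta=1$ as in Section \ref{Slimit}.

\subsection{Proof of Theorem \ref{Twell}}
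Given $x_0$, let $\iota$ be a smooth map with bounded derivatives from $\R^n$ into a small ball around $x_0$, equal to the identity near $x_0$. The \emph{localized problem} is the limit problem obtained by replacing $x$ by $\iota(x)$ in $b,f,g$, and $\sigma$ by $0$.

\begin{proposition}\label{Ploc}
If $\lambda(x_0)\ge0$ and the ball is small enough, the localized problem is well posed.
\end{proposition}

Assume this for the moment. We claim that from each initial point there is a stopping time $\tau>0$ up to which the law of a solution is unique.

If $z\ne0$, take the hitting time of $\{z=0\}$. If $z=0$ and $x\in\cO\cup\Sigma_-$, use Lemma \ref{Lsigma}(i); the clock is recovered as $\int dt/\kappa$. If $x\in\cU$, or if $x\in\Sigma$ and $\sigma=0$ nearby, the solution solves a localized problem until it leaves a neighbourhood of $x$. If $x\in\Sigma_+$, the same holds until the smaller of this exit time and $\inf\{r>0:\lambda(\xi_r)\le0\}$, because no time is spent in $\{z=0\}$ before then. This time is positive by Lemma \ref{Lsigma}(ii). In these last cases, continue the stopped process by the solution of the localized problem, as in \cite[Theorem 4.6.1]{EK}. Proposition \ref{Ploc} then determines its law.

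Countably many neighbourhoods suffice, so $\tau$ can be chosen as a Borel function of the path. Iterate it along the countable ordinals $i$, taking suprema at limit ordinals. By conditioning and continuity of paths, any two solutions have the same law up to each $\tau_i$. The numbers $\E e^{-\tau_i}$ decrease strictly while they are positive. So they vanish at some countable ordinal.\qed

\smallskip
The rest of the Appendix proves Proposition \ref{Ploc}.

\subsection{Leaving the origin}
\begin{lemma}\label{Lentr}
For $x$ near $x_0$ there are $\eta_0>0$, independent of $x$, and measures $\fp_x=\fp(x,\omega)d\omega$ with the following properties. The density $\fp$ is Lipschitz in $x$, $c\le\fp\le C$, and $\fp_x(e_x)=1$. If $\psi\in C^3(S)$ and $\fp_x(\psi)=0$, then $\psi$ has an $\cL_x$-harmonic extension $H$ to $\{0<|z|\le1\}$ with
\[
|z|^j|\nabla^jH|\le C\|\psi\|_{C^3}|z|^{\alpha(x)+\eta_0},\qquad j=0,1,2.
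\]
\end{lemma}
\begin{proof}
In the coordinates $(\rho,\omega)$, where $\rho=\log|z|$, the operator $\cL_x$ is uniformly elliptic and its coefficients do not depend on $\rho$. Write $\alpha=\alpha(x)$. The function $H_0=e^{\alpha\rho}e_{x,\alpha}$ is positive and harmonic. By exhaustion, every $\psi$ has a harmonic extension with $|H|\le C\|\psi\|_\infty H_0$.

Let $a_k^+$ and $a_k^-$ be the maximum and minimum of $H/H_0$ on $\{\rho=-k\}$. By the maximum principle, $a^+_kH_0-H$ and $H-a^-_kH_0$ are nonnegative on $\{\rho\le-k\}$. Harnack's inequality for both on the connected set $\{\rho=-k-1\}$ gives $a^+_{k+1}-a^-_{k+1}\le(1-c)(a^+_k-a^-_k)$. With Schauder estimates we get
\[
H=a(\psi)H_0+O\big(\|\psi\|_{C^3}e^{(\alpha+\eta_0)\rho}\big)
\]
for a constant $a(\psi)$, and the same expansion for two derivatives.

Let $\cL_x^*$ be the adjoint with respect to $d\rho\,d\omega$. The function $\Pi_0=e^{-\alpha\rho}\pi_{x,\alpha}$ satisfies $\cL_x^*\Pi_0=0$. For $p=\alpha(x_0)/2$, the function $e^{-p\rho}\pi_{x,p}$ is a strict supersolution. Conjugating $\cL^*_x$ by it gives an operator with zero-order coefficient $\Lambda(x,p)<0$. Hence the Dirichlet problem for $\cL_x^*$ on $\{\rho\le0\}$ is uniquely solvable in $e^{-p\rho}C_b^{2,1/2}$, with smooth dependence on $x$.

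Let $\Pi_1$ be the solution with the same boundary values as $\Pi_0$. Then $\Pi=\Pi_0-\Pi_1$ vanishes at $\rho=0$ and is positive near $\rho=-\infty$. So it is positive on $\{\rho<0\}$. Let $\fp$ be its inward conormal derivative at $\rho=0$. It is positive by Hopf's lemma, and Lipschitz in $x$. Apply Green's identity to $H$ and $\Pi$ on $\{-k<\rho<0\}$ and let $k\to\infty$. At $\rho=-k$ only the pairing of $a(\psi)H_0$ with $\Pi_0$ survives. Thus $\fp_x(\psi)=C_xa(\psi)$, and $C_x\neq0$ by the choice $H=H_0$. Finally, normalize $\fp$.
\end{proof}

Put $\alpha_0=\alpha(x_0)\in(0,1]$ and $\alpha_\pm=\alpha_0\pm\gamma$, where $0<\gamma<\min(\eta_0/2,\alpha_0/2,1/24)$. If $\alpha_0<1$ we also require $\alpha_+<1$. Let $V_\pm=|z|^{\alpha_\pm}e_{x_0,\alpha_\pm}$. We take the ball so small that, for the localized coefficients,
\begin{equation}\label{Vpm}
\cL_xV_-\le-cV_-,\qquad \cL_xV_+\ge cV_+\qquad\text{for all }x.
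\end{equation}
In particular $\alpha(x)+\eta_0>\alpha_+$. From now on all coefficients are localized.

Use the variable $u=(r,t,x)\in\R^{n+2}$, which includes the clock as its $0$-th coordinate. Until it hits $\{z=0\}$, a solution started from $z\ne0$ is a time change of the \emph{burst}
\begin{equation}\label{burst}
du_s=\hat B(u_s,Z_s)\,ds,\qquad dZ_s=F(u_s,Z_s)\,ds+G(u_s,Z_s)\,dW_s,\qquad 0\le s<\infty.
\end{equation}
The clock duration of the burst is $\zeta=\int_0^\infty|Z_s|ds$.

\begin{lemma}\label{Lbasic}
(i) For a burst, $\zeta<\infty$ a.s., $\E|Z_s|^{\alpha_-}\le Ce^{-cs}|z|^{\alpha_-}$ and $\E(\zeta\wedge3)\le C|z|^{\alpha_-}$. The probability that it stays in $\{0<|z|<\delta\}$ throughout a clock interval of length $\ell$ is at most $Ce^{-c\ell/\delta}$.

(ii) For any solution with $Z_0=0$ and any $\delta<1$,
\[
\E\int_0^2|Z|^{\alpha_+-1}1_{\{Z\ne0\}}dr\le C,\qquad \E\int_0^21_{\{|Z|\le\delta\}}dr\le C\delta^{1-\alpha_+}.
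\]
The mean number of passages of $|Z|$ from $0$ to $\delta$ during $[0,2]$ is at most $C\delta^{-\alpha_+}$.
\end{lemma}
\begin{proof}
(i) By \eqref{Vpm}, $e^{cs}V_-(Z_s)$ is a supermartingale. This gives the first two claims, and also $\PP(\sup|Z|>1)\le C|z|^{\alpha_-}$. On the complementary event $\zeta\le\int|Z|^{\alpha_-}ds$, which gives the third. On $\{0<|z|<\delta\}$ we have $\cG V_-\le-c\delta^{\alpha_--1}$, so the mean exit time is at most $C\delta$. Now use the Markov property.

(ii) By Lemma \ref{Lito} for $|z|$, the process $Z$ has bounded moments on $[0,2]$. Take smooth convex $j_k$ vanishing near $0$, with $j_k'\uparrow1$ on $(0,\infty)$. Then $\cG j_k(V_+)\ge cj_k'(V_+)|z|^{\alpha_+-1}$. This gives the first bound and shows that $V_+(Z)$ is a submartingale. Doob's upcrossing inequality gives the last bound. The second bound is trivial if $\alpha_0=1$. If $\alpha_0<1$, it follows from the first, because no time is spent at $z=0$.
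\end{proof}

\subsection{Dependence of a burst on its starting point}
Let $\delta$ be small, $q=\log(1/\delta)$ and $\beta=C_*q$. The large constant $C_*$ and a time $t_0\le1/2$ will be chosen later. The constants $c,C$ do not depend on $\delta$, $C_*$ or $t_0$. Fix $\varphi(u,z)\in C_c^\infty$, supported in $\{r<t_0\}$, with $|\varphi|+|\nabla_u\varphi|+\la z\ra|\nabla_z\varphi|\le1$.

For $M\ge e^{\beta t_0}$ put $M_u=Me^{-\beta r}$. Let $\cC(M)$ be the set of Lipschitz functions $\Psi$ on $\{r\ge-1\}$ that vanish on $\{r\ge1\}$ and satisfy $|\nabla\Psi(u)|\le M_u$. For the burst from $(u',\delta\omega)$, let $D_s=u_s-u'$ be its displacement, so that $D^0_\infty=\zeta$. For $\Psi\in\cC(M)$ define
\begin{gather*}
Q_s=\int_0^s\varphi(u+D,Z)|Z|\,ds'+\Psi(u+D_s)-\Psi(u),\qquad \hat\zeta_s=\beta^{-1}(1-e^{-\beta D^0_s}),\\
J(u,u',\omega)=\E Q_\infty,\qquad \fm(u',\omega)=\E\hat\zeta_\infty.
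\end{gather*}
Thus the displacement is generated from $u'$ and applied at $u$. Since $|dQ|\le CM_u\,d\hat\zeta$,
\begin{equation}\label{Jbound}
|J(u,u',\omega)|\le CM_u\,\fm(u',\omega),\qquad \fm\le C\delta^{\alpha_-}.
\end{equation}
It is essential that the next lemma loses only one power of $q$.

\begin{lemma}\label{Lcouple}
(i) If $d=|u'-u''|+|\omega-\omega''|\le1/\beta$, then
\[
|J(u,u',\omega)-J(u,u'',\omega'')|\le Cq\,d\,M_u\big(\fm(u',\omega)+\delta\big).
\]
(ii) If the slow coordinate $x'$ of $u'$ satisfies $\lambda(x')\le1/q$, then $\fm(u',\omega)\le Cq\delta$.
\end{lemma}
\begin{proof}
(i) Start a second process from $(u'',\delta\omega'')$. It solves \eqref{burst} with the same $W$, but with the extra drift $-C_1\varpi(Z''-Z)$ in the equation for $Z''$, where
\[
\Delta=\frac{Z''-Z}{2d|Z|},\qquad \varpi=\frac1{1-|\Delta|^2}.
\]
The extra drift is switched off when $D^0$ reaches $3$. After that time $Q$ and $Q''$ are constant, and all estimates on $\Delta$ and $\varpi$ are stopped there.

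While $|\Delta|<1$, Gronwall's inequality in the clock gives $|D''-D|\le CdD^0$. Hence $\Delta$ has drift $O(1)-C_1\varpi\Delta$ and a bounded diffusion coefficient. Since $\varpi^2|\Delta|^2=\varpi^2-\varpi$, the drift of $\varpi$ is at most $\varpi(C\varpi^2-C_1\varpi^2+C_1)$. Fix $C_1\ge C+1$ and put $I_s=\int_0^s\varpi^2ds'$. Then $\varpi_s\exp(I_s-C_1s)$ is a supermartingale. So $|\Delta|$ never reaches $1$, and
\begin{equation}\label{expI}
\E e^{I_s}\le2e^{C_1s}.
\end{equation}

By ellipticity, the extra drift equals $-G(u''_s,Z''_s)a_s$ with $|a_s|\le Cd\varpi_s$. Let $\cE$ be the stochastic exponential of $\int a\cdot dW$. We have $qd\le1/C_*$. So for large $C_*$, \eqref{expI} shows that $\cE$ is a martingale, that $\E\cE_s^{2q}\le Ce^{Cs}$, and that $\|I_s\|_{L^q}\le C(q+s)$. The Burkholder--Davis--Gundy constant for continuous martingales in $L^q$ is $O(\sqrt q)$. Applying it to $\cE-1=\int\cE a\cdot dW$, with the inequalities of H\"older and Doob, gives
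\[
\Big\|\sup_{s\le(k+1)q}|\cE_s-1|\Big\|_{L^q}\le Cqd\,e^{Ck},\qquad k\ge0.
\]
The increment of $\hat\zeta$ over $[kq,(k+1)q]$ is at most $1$. By Lemma \ref{Lbasic}(i), its mean is at most $\fm\wedge C\delta^{ck}$. H\"older's inequality and $\delta^{-1/q}=e$ give, for small $\delta$,
\begin{equation}\label{dens}
\E\int_0^\infty|\cE_s-1|\,d\hat\zeta_s\le Cqd\sum_{k\ge0}e^{Ck}(\fm\wedge C\delta^{ck})^{1-1/q}\le Cqd\,(\fm+\delta).
\end{equation}
Indeed, the terms with $k>4/c$ sum to at most $\delta$, and each other term is at most $C(\fm+\delta)$.

By Girsanov's theorem, $J(u,u'',\omega'')=\lim_{s\to\infty}\E[\cE_sQ''_s]$. Also
\[
\E[\cE_sQ''_s]-\E Q_s=\E[\cE_s(Q''_s-Q_s)]+\E\int_0^s(\cE-1)\,dQ.
\]
We have $|Q''_s-Q_s|\le CdM_u\hat\zeta_s$. This follows from $|D''-D|\le CdD^0$, $|Z''-Z|\le2d|Z|$, $\beta d\le1$ and $D^0e^{-\beta D^0}\le\hat\zeta$. Since $\E[\cE_s\hat\zeta_s]=\E\int_0^s\cE\,d\hat\zeta$, both terms are bounded as required by \eqref{dens}.

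(ii) Let $V=|Z|e_\xi(\omega)$. Let $\tau$ be the first clock time at which $V$ equals $0$ or $1/q$, capped at $1/q$. Before $\tau$ we have $\cG V\le C/q$ and $d\la V\ra\ge cV\,dr$. Take $a=1-C_2/q$ with $C_2$ large. As in \eqref{power}, $\cG V^a\le-1/q$ before $\tau$. Since $V_0^a\le C\delta$, we get $\E\tau\le Cq\delta$ and $\PP(V_\tau=1/q)\le Cq\delta$. Finally,
\[
\fm\le\E(\zeta\wedge q^{-1})\le\E\tau+q^{-1}\PP(V_\tau=1/q).\qedhere
\]
\end{proof}

\subsection{An approximate Kolmogorov equation}
We replace the motion below level $\delta$ by a drift $v$, together with jumps from $0$ to $\delta\omega$ at rate
\[
\nu(u,\omega)=\delta^{-1}\lambda^+(x)\,\fp(x,\omega).
\]
If $\alpha_0<1$, put $v=(1,0,0)$ and $\tilde\chi=0$. If $\alpha_0=1$, put $\tilde\chi_x=\chi_x-\fp_x(\chi_x)e_x$ and
\[
v=(1,\kappa,\bar v)\ \text{ on }\{\lambda\le0\},\qquad v=\pi_x(\hat B)-\lambda\,\fp_x(\chi_x)\ \text{ on }\{\lambda>0\}.
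\]
By \eqref{pole}, $v$ is Lipschitz, and $v^0\ge1/2$ if the ball is small. We have $\fp_x(\tilde\chi_x)=0$ and, by \eqref{chi},
\begin{equation}\label{corr}
\cL_{x,1}\tilde\chi_x+\hat B=e_xv+O(\lambda^-+1_{\{\alpha_0<1\}})\quad\text{on }S.
\end{equation}
Define
\[
\cK\Psi(u)=v\cdot\nabla\Psi(u)+v^0\varphi(u,0)+\int_S\nu(u,\omega)J(u,u,\omega)\,d\omega .
\]

\begin{lemma}\label{LKol}
If $C_*$ is large enough, there is $\Psi\in\cC(e^{\beta t_0})$, vanishing on $\{r\ge t_0\}$, with $\cK\Psi=0$ a.e.
\end{lemma}
\begin{proof}
Integrate the equation along the flow of $v$, up to $r=t_0$. The value $J(u,u,\omega)$ involves $\Psi$ only at later clock times. By \eqref{Jbound} and Lemma \ref{Lcouple}(i), the linear part of $\Psi\mapsto J$ is bounded in the Lipschitz norm. So Picard iteration for this Volterra equation gives a Lipschitz solution. Let $M\ge e^{\beta t_0}$ be minimal with $\Psi\in\cC(M)$.

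Take two flow lines $u_s,\tilde u_s$, at distance $d_s\le d_0e^{Cs}$. Put $\Upsilon_s=\Psi(u_s)-\Psi(\tilde u_s)$. Let $\bar\nu=\int\nu\,d\omega$ and $\bar\fm=\int\nu\fm\,d\omega$, both evaluated at $u_s$. We estimate three differences, up to errors $o(d_0)$.

First, since $\E e^{-\beta\zeta}=1-\beta\fm$,
\[
|J(u_s,u_s,\omega)-J(\tilde u_s,u_s,\omega)+\Upsilon_s|\le d_sM_{u_s}(1-\beta\fm+C\fm).
\]
Second, replacing $\nu(u_s,\cdot)$ by $\nu(\tilde u_s,\cdot)$ in $\int\nu J(\tilde u_s,u_s,\omega)d\omega$ costs at most
\[
Cd_sM_{u_s}\delta^{-1}\int\fm\,d\omega\le Cq\,d_sM_{u_s}(1+\bar\fm).
\]
Here we used $\fp\ge c$ if $\lambda\ge1/q$, and Lemma \ref{Lcouple}(ii) otherwise. Third, changing the middle argument of $J$ to $\tilde u_s$ costs at most the same amount, by Lemma \ref{Lcouple}(i) and $\delta\bar\nu\le C$.

Subtracting the equations along the two flow lines, we find that for large $C_*$
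\[
|\bar\nu\Upsilon-\Upsilon'|\le d_sM_{u_s}\big(\bar\nu-(\beta-Cq)\bar\fm+Cq\big)+o(d_0)\le d_sM_{u_s}(\bar\nu+Cq)+o(d_0).
\]
Now $\Upsilon_s=0$ for large $s$, and $M_{u_s}\le M_{u_0}e^{-\beta s/2}$. Integrating and letting $d_0\to0$ gives
\[
|\nabla\Psi(u_0)|\le M_{u_0}\int_0^\infty e^{-\int_0^s(\bar\nu+\beta/2-C)}(\bar\nu+Cq)\,ds\le M_{u_0}\max_{0\le a\le C/\delta}\frac{a+Cq}{a+\beta/2-C}.
\]
The maximum is less than $1$ for large $C_*$. By minimality, $M=e^{\beta t_0}$.
\end{proof}

Fix this $C_*$, and put
\[
M=e^{\beta t_0}=\delta^{-C_*t_0},\qquad N=qM\delta^{\alpha_-},\qquad h=\delta^{1/6},\qquad \ell=h^3.
\]
Note that $M\le N/\delta$. Let $\Psi_h$ be the mollification of $\Psi$ at scale $h$, and let $J_h(u,\omega)$ be $J(u,u,\omega)$ computed with $\Psi_h$. On $\{r\ge0\}$ we claim that $|\nabla^2\Psi_h|\le CM/h$ and
\begin{equation}\label{moll}
|\cK\Psi_h|\le ChN/\delta,\qquad \|J_h(u,\cdot)\|_{\rm Lip}\le CN,\qquad |\nabla_uJ_h|\le CN/h,
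\end{equation}
where the Lipschitz norm includes the supremum norm.

For the first bound, $J_h(u,\omega)$ is an average of $J(u-a,u,\omega)$ over $|a|\le h$, up to an error $Ch\delta^{\alpha_-}$ from shifting $\varphi$. Compare $\cK\Psi_h(u)$ with the same average of $\cK\Psi(u-a)=0$. The change of $v$ and $\varphi$ costs $ChM$. The change of $\nu$, and that of the middle argument of $J$, cost $ChN/\delta$ by \eqref{Jbound} and Lemma \ref{Lcouple}(i). The same two estimates give the second bound. For the third we use in addition that, in its first argument, $J$ computed with $\Psi_h$ has Lipschitz constant at most $C(M/h)\E(\zeta\wedge3)$.

\subsection{Proof of Proposition \ref{Ploc}}
Take any solution started from $(u_0,0)$, where $u_0$ has a nonnegative clock coordinate. We show that
\begin{equation}\label{final}
\Big|\E\int_0^\infty\varphi(u_r,Z_r)\,dr-\Psi_h(u_0)\Big|\le CM\big(q\delta^{1/12}+\delta^{1-\alpha_+}1_{\{\alpha_0<1\}}\big).
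\end{equation}

Divide the path into cycles, each starting at a time $\tau$ with $Z_\tau=0$. Let $\tau'$ be the first time $r\ge\tau$ at which one of the following occurs:
\begin{itemize}
\item[(a)] $|Z_r|=\delta$;
\item[(b)] $r\ge\tau+\ell$ and $Z_r=0$;
\item[(c)] $r=\tau+2\ell$.
\end{itemize}
The next cycle starts at the first zero of $Z$ in $[\tau',\infty)$. We consider the cycles with $\tau\le1$. By Lemma \ref{Lbasic}(ii), their mean number is at most $C(\delta^{-\alpha_+}+\ell^{-1})$.

\emph{The test function.} Condition on the past at $\tau$, and write $u=u_\tau$, $x=\xi_\tau$. Mollify $J_h(u,\cdot)$ on $S$ to get $\psi$ with $|\psi-J_h(u,\cdot)|\le ChN$ and $\|\psi\|_{C^3}\le CN/h^2$. Put $P=\nabla\Psi_h(u)+(\varphi(u,0),0,0)$. The function $\psi-\fp_x(\psi)e_x-\delta\tilde\chi_x\cdot P$ has $\fp_x$-mean zero. Let $H$ be its extension from Lemma \ref{Lentr}, and put
\[
\Theta(z)=|z|\,\tilde\chi_x(\omega)\cdot P+\delta^{-1}\fp_x(\psi)\,|z|\,e_x(\omega)+H(z/\delta).
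\]
Then $\Theta(0)=0$ and $\Theta(\delta\omega)=\psi(\omega)$. By Lemma \ref{Lbasic}(ii), Lemma \ref{Lito} applies to each term of $\Theta$. On $[\tau,\tau']$ consider the process
\[
\Psi_h(u_r)+\Theta(Z_r)+\int_\tau^r\varphi\,dr'.
\]

\emph{Its drift.} At almost every time with $Z_r=0$ we have $\lambda(\xi_r)\le0$. The drift is then $\cK\Psi_h(u_r)=O(hN/\delta)$.

For $Z_r\ne0$, replace $u_r$ by $u$ in the drift, and $\varphi(u,Z_r)$ by $\varphi(u,0)$. Since $|u_r-u|\le C\ell=Ch^3$, the error is at most
\[
ChN\big(\delta^{-1}+\delta^{-\alpha_+}|Z_r|^{\alpha_+-1}\big).
\]
As $\cL_xH=0$, what remains is
\begin{equation}\label{rem}
(\hat B+\cL_{x,1}\tilde\chi_x)\cdot P+\delta^{-1}\lambda(x)\fp_x(\psi)e_x .
\end{equation}
We may assume here that $\lambda^-(x)\le C\ell$. Otherwise $|Z|e_x(\omega)$ has drift $\lambda(x)e_x+O(\ell)\le0$, so $Z\equiv0$ on $[\tau,\tau']$. By \eqref{corr}, the expression \eqref{rem} therefore equals $e_x\cK\Psi_h(u)+O(hN/\delta+M1_{\{\alpha_0<1\}})$.

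We have $|Z|\le\delta$ on $[\tau,\tau']$. So by \eqref{moll} and Lemma \ref{Lbasic}(ii), the expected integral of the absolute drift, summed over all cycles, is at most
\[
ChN\delta^{-\alpha_+}+CM\delta^{1-\alpha_+}1_{\{\alpha_0<1\}}.
\]

\emph{The end of a cycle.} In case (b) we have $\Theta(Z_{\tau'})=0$, and the next cycle starts at once. In case (a) a burst follows. The conditional mean increment of $\Psi_h+\int\varphi$ during it is $J_h(u_{\tau'},\omega_{\tau'})$. By \eqref{moll}, this differs from $\Theta(Z_{\tau'})=\psi(\omega_{\tau'})$ by at most $ChN$. These errors sum in mean to at most $ChN\delta^{-\alpha_+}$. If only (c) occurs, then $0<|Z|<\delta$ on $[\tau+\ell,\tau+2\ell]$. This has conditional probability at most $Ce^{-c/\sqrt\delta}$ and causes an error at most $CM$, so its total contribution is negligible.

Add up the cycles. At the end of the last one the clock exceeds $1$, and there $\Psi_h=\varphi=0$. Since $hN\delta^{-\alpha_+}=qM\delta^{1/6-2\gamma}\le qM\delta^{1/12}$, we obtain \eqref{final}.

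Recall that $M=\delta^{-C_*t_0}$ and that $C_*$ does not depend on $t_0$. Choose $t_0>0$ so small that the right side of \eqref{final} tends to $0$ with $\delta$. This choice does not depend on $\varphi$ or $u_0$. The function $\Psi_h$ does not depend on the solution. Hence $\E\int\varphi\,dr$ is the same for all solutions from $(u_0,0)$. The same is true from $(u_0,z)$, by conditioning at the first zero of $Z$.

So, from every initial point, the one-dimensional distributions are unique on $[0,t_0)$. Conditioning at successive times, as in \cite[Theorem 4.4.2]{EK}, gives uniqueness in law. Existence follows from Theorem \ref{Tmain}(i) for the localized coefficients.\qed

\end{document}
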